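# A rigorous approximation for the speed of traveling waves in the Hodgkin–Huxley model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain a formula for the speed of traveling waves in the full Hodgkin–Huxley equations in the limit of fast membrane potential, and prove that its error is of second order. The formula accounts for leakage, saturation of sodium activation, inactivation and the potassium current. It contains Muratov's one-eighth power law as a leading-order special case. For the unmodified squid axon we prove an explicit upper bound on the speed, which is closer to the true speed than Muratov's formula at every temperature and capacitance.

## 1. Introduction

The speed of a nerve impulse can be predicted from measurements made on a clamped membrane. Hodgkin and Huxley (1952) showed this by inserting the measured kinetics of the sodium and potassium channels into the cable equation. Their prediction was numerical, as was the later study of its temperature dependence (Huxley, 1959). It is therefore natural to ask how the speed in the Hodgkin–Huxley (HH) model depends on its parameters.

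Most analytical work makes the recovery variables slow (Casten et al., 1975), and the existence theorems of Hastings (1976) and Carpenter (1977) belong to this setting. Speed formulas have also been found for simplified membranes, including ones with delayed activation (Hunter et al., 1975), and for asymptotic reductions of cardiac models (Simitev and Biktashev, 2011).

The closest work to ours is that of Muratov (2000), who observed that the fastest variable is the potential itself. He froze the recovery variables, dropped the resting conductance and the saturation of sodium activation, and found

$$c_M=\bar c\left(\frac{D^4\bar\alpha^3g_{\rm Na}h_0}{C^5}\right)^{1/8}.\tag{1}$$

The notation is explained below, and $\bar c\simeq2/3$ for the squid axon. Muratov showed that his reduced problem has a unique front. The passage from the HH model to that problem was formal, and Eq. (1) exceeds the simulated speed by about 20–30% between 6.3 and 18.5°C. We know of no error estimate for it.

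In this paper we work with all four equations and do not assume slow recovery. We will prove that in Muratov's limit Eq. (1) has relative error $O(g_{\rm Na}^{-1/4})$, and will give a formula with error $O(g_{\rm Na}^{-1/2})$. The new formula also holds when leakage dominates the capacitive current, where Eq. (1) fails. For the 1952 parameters we will prove that every wave obeys an explicit bound $c\le c_+<0.95\,c_M$. Finally, we will give a condition under which the front closes into a solitary pulse.

The scaling and the leak-free shooting problem are Muratov's. We also use trial functions in the manner of Hadeler and Rothe (1975), topological shooting as in Hastings (1976), and the standard adjoint (Melnikov) solvability condition.

## 2. The Hodgkin–Huxley model

Let $D=a/2\rho$, where $a$ is the radius of the axon and $\rho$ is its internal resistivity. A wave of speed $c$, observed as a function of time at a fixed point, satisfies

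$$\frac D{c^2}V''-CV'+I=0,\qquad j'=\alpha_j(V)(1-j)-\beta_j(V)j\quad(j=m,h,n),\tag{2}$$

$$I=g_{\rm Na}m^3h(V_{\rm Na}-V)+g_{\rm K}n^4(V_{\rm K}-V)+g_l(V_l-V).$$

Here $C$ is the membrane capacitance, $V_{\rm K}<0<V_{\rm Na}$ and $V_{\rm K}\le V_l\le V_{\rm Na}$. The rest state is $(0,m_0,h_0,n_0)$, with $h_0>0$.

The rates are nonnegative, locally Lipschitz and $C^2$ on $[0,V_{\rm Na}]$, and $r_j=\alpha_j+\beta_j>0$. The rates $\alpha_m,\beta_h,\alpha_n$ are nondecreasing, the other three are nonincreasing, and $\alpha_m'>0$ on $[0,V_{\rm Na}]$. We write $j_\infty=\alpha_j/r_j$ and $\bar\alpha=\alpha_m(V_{\rm Na})-\alpha_m(0)$.

We call the system with $h\equiv h_0$, $n\equiv n_0$ *frozen*, and denote its current by $I_0(V,m)$. We assume that its rest state is stable:

$$g:=g_{\rm Na}m_0^3h_0+g_{\rm K}n_0^4+g_l\;>\;\gamma_m:=3g_{\rm Na}h_0m_0^2m_\infty'(0)V_{\rm Na}.\tag{3}$$

The 1952 model meets all these assumptions, with $g\simeq0.677$ and $\gamma_m\simeq0.432$ mS/cm².

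By a *wave* we mean a bounded solution of Eqs. (2) that tends to rest through positive values of $V$ as $t\to-\infty$. This includes the solitary action potential.

Apart from possible eigenvalues $-r_j(0)$, the eigenvalues at rest solve $Dz^2/c^2=\mathcal Y(z)$, where

$$\mathcal Y(z)=Cz+g-\gamma_m+\frac{\gamma_mz}{z+r_m(0)}+\frac{\gamma_h}{z+r_h(0)}+\frac{\gamma_n}{z+r_n(0)},\qquad\gamma_h,\gamma_n\ge0.$$

For $\operatorname{Re}z\ge0$ we have $\operatorname{Re}\mathcal Y>0$ and, term by term, $|\arg\mathcal Y|\le|\arg z|$. Hence any root in this half-plane is real and positive. On the positive axis $\mathcal Y/z^2$ falls from $\infty$ to $0$ with negative derivative, so there is exactly one such root, and it is simple. Thus for each $c$ one solution, up to translation, leaves rest with $V>0$. We call it *the orbit*. The same holds for the frozen system, where $\gamma_h=\gamma_n=0$.

We have $I\le0$ above $V_{\rm Na}$ and $I\ge0$ below $V_{\rm K}$. An orbit that leaves $[V_{\rm K},V_{\rm Na}]$ therefore *escapes* to $+\infty$ or $-\infty$. Both events are open in $c$, so there is a wave speed between any two speeds with opposite escapes.

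During the initial rise write $V'=v(V)$. Then

$$\frac{Dv^2}{2c^2}=\int_0^V(Cv-I)\,dV,\qquad j(V)=j_\infty(V)-\int_0^V\exp\Big(-\int_U^V\frac{r_j}v\Big)\,dj_\infty(U).\tag{4}$$

It follows that $m\ge m_0$, $h\le h_0$ and $n\ge n_0$, and that increasing $v$ decreases $m$.

**Lemma 1.** *Let $w$ be continuous, positive on $(0,V_{\rm Na}]$, with $w(0)=0$ and $w'(0)>0$. Let $M(V)$ be the function $m$ given by Eq. (4) with $v=w$. Suppose that*

$$\frac{Dw^2}{2c_1^2}\le\int_0^V\big[Cw-I_0(V,M)\big]\,dV,\qquad0\le V\le V_{\rm Na}.\tag{5}$$

*Then every wave of the full model has $c\le c_1$.*

*Proof.* Let $c>c_1$ and $z_1=w'(0)$. Dividing Eq. (5) by $V^2$ and letting $V\to0$ gives $\mathcal Y(z_1)/z_1^2\ge D/c_1^2>D/c^2$. Hence $v'(0)>z_1$. As long as $v>w$, we have $m\le M$ and $I\le I_0(V,M)$, so Eqs. (4) and (5) give $v\ge(c/c_1)w$. The inequality $v>w$ therefore persists up to $V_{\rm Na}$, and the orbit escapes. ∎

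## 3. Traveling waves

### The front

Let $\lambda>0$ be a rate, to be chosen shortly, and put

$$\Lambda=C\lambda+g,\quad\theta=\frac g\Lambda,\quad p=1-\theta,\quad\varepsilon=\frac{\bar\alpha}\lambda,\quad\delta=\frac{m_0}\varepsilon,\quad\Gamma=\frac{g_{\rm Na}h_0\varepsilon^3}\Lambda,\quad c_*=\lambda\sqrt{\frac D\Lambda}.$$

We set $k=c/c_*$, $s=k\lambda t$, $u=V/V_{\rm Na}$, $u_{\rm K}=V_{\rm K}/V_{\rm Na}$ and

$$(m,h,n)=(m_0,h_0,n_0)+\frac\varepsilon k(y,\eta,\nu).$$

With $R_j=r_j/\bar\alpha$ and $A_j=(\alpha_j-j_0r_j)/\bar\alpha$, Eqs. (2) become exactly

$$\ddot u-kp\dot u-\theta u+\Gamma\Big[\Big(\frac yk+\delta\Big)^3\Big(1+\frac{\varepsilon\eta}{kh_0}\Big)-\delta^3\Big](1-u)-\frac{g_{\rm K}}\Lambda\Big[\Big(n_0+\frac{\varepsilon\nu}k\Big)^4-n_0^4\Big](u-u_{\rm K})=0,$$

$$\dot y=A_m-\frac\varepsilon kR_my,\qquad\dot\eta=A_h-\frac\varepsilon kR_h\eta,\qquad\dot\nu=A_n-\frac\varepsilon kR_n\nu.\tag{6}$$

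Let $A(u)=[\alpha_m(V_{\rm Na}u)-\alpha_m(0)]/\bar\alpha$ for $u\ge0$, and $A=0$ for $u<0$. The small parameter is

$$\omega=\varepsilon+\delta+g_{\rm K}\varepsilon(n_0+\varepsilon)^3/\Lambda.$$

Note that $A_m-A=O(m_0)=O(\omega^2)$. As $\omega\to0$ we obtain the reduced problem

$$\ddot u-kp\dot u-\theta u+k^{-3}\Gamma y^3(1-u)=0,\qquad\dot y=A(u).\tag{7}$$

Muratov's problem is the case $\theta=0$, $k=1$, $\Gamma=\bar c^{-8}$.

**Lemma 2.** *For $k=1$ and each $\theta\in[0,1]$ there is a unique $\Gamma=\Gamma(\theta)>0$ for which the unstable orbit of Eqs. (7) increases to $u=1$ as $s\to\infty$. The function $\Gamma(\theta)$ is continuous and strictly increasing. At this value of $\Gamma$, the orbit with $k>1$ rises through $u=1$ with $\dot u>0$ throughout. The orbit with $k<1$ turns below $u=1$ and then decreases to $-\infty$.*

*Proof.* During the rise, $w(u)=\dot u$ satisfies

$$\tfrac12w^2=\int_0^u\big[kpw+\theta u-k^{-3}\Gamma y^3(1-u)\big]du,\qquad y=\int_0^u\frac Aw\,du.\tag{8}$$

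Near zero, with $z>0$ defined by $z^2=kpz+\theta$,

$$w=zu-\frac{\Gamma A'(0)^3}{k^3z^3(4z-kp)}u^3+o(u^3).$$

For $k=1$ we have $w<u$, because $d=u-\dot u$ obeys $\dot d+\theta d=\Gamma y^3(1-u)$.

Suppose we increase $k$, or decrease $\Gamma$, or increase $\theta$ at $k=1$. Then $w$ increases near zero. While $w$ is larger, $y$ is smaller and the first integrand in Eq. (8) is larger. The change in $w^2$ is thus positive and increasing in $u$.

Take $k=1$. The set of $\Gamma$ for which the orbit reaches $1$ with $\dot u>0$ throughout is open and contains all small $\Gamma$, uniformly in $\theta$. It is uniformly bounded, since $w<u$ and Eq. (8) imply

$$\Gamma\int_0^1\Big(\int_0^u\frac{A(u')}{u'}du'\Big)^3(1-u)\,du\le\tfrac12.$$

At its supremum the orbit is nondecreasing while $u<1$. A zero of $\dot u$ there would have $\ddot u=0$ and $\dddot u<0$, which is impossible. The orbit cannot reach $1$ with $\dot u>0$, by openness. Nor can it reach $1$ with $\dot u=0$: this would require $\ddot u=\theta\le0$, and for $\theta=0$ uniqueness would give $u\equiv1$. So $u$ increases to a limit, which equals $1$ because $y\to\infty$.

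This front has $w(1)=0$. The comparison above then gives uniqueness, monotonicity in $\theta$ and the assertion for $k>1$. A limit of fronts is a front by the preceding paragraph, so uniqueness gives continuity.

For $k<1$, $w$ vanishes at some $u<1$. This happens in finite time, since otherwise $y\to\infty$. At that time $F=k^{-3}\Gamma y^3(1-u)-\theta u\ge0$, and $F$ does not decrease while $\dot u\le0$. Initially it increases strictly. Since $\ddot u=kp\dot u-F$, the orbit decreases to $-\infty$. ∎

Denote the front by $(u_0,y_0)$, and let $\pm$ be the sign of $k-1$. The proof also shows that, at equal values of $u$,

$$\pm(w^2-w_0^2)\ge2\Gamma|1-k^{-3}|\int_0^uy_0^3(1-u)\,du,\qquad\pm(y-y_0)\le0.\tag{9}$$

### The speed

We now choose $\lambda$ so that $\Gamma=\Gamma(\theta)$:

$$\boxed{\;\Gamma\Big(\frac g{C\lambda+g}\Big)\,\lambda^3(C\lambda+g)=g_{\rm Na}h_0\bar\alpha^3,\qquad c_*=\lambda\sqrt{\frac D{C\lambda+g}}\;}\tag{10}$$

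A root exists by continuity. It is unique, since a second root would give a front of Eqs. (7) with $k\ne1$. Eliminating $\lambda$, and taking $\bar c=\Gamma(0)^{-1/8}$ in Eq. (1), we get

$$\frac{c_*}{c_M}=\Big[(1-\theta)^5\,\frac{\Gamma(0)}{\Gamma(\theta)}\Big]^{1/8}.\tag{11}$$

To state the correction to $c_*$, put

$$f_0=\Gamma y_0^3(1-u_0),\quad b=3\Gamma y_0^2(1-u_0),\quad\eta_0=\int_{-\infty}^sA_h(u_0),\quad\nu_0=\int_{-\infty}^sA_n(u_0),$$

$$f_1=\delta b-\varepsilon b\int_{-\infty}^sR_m(u_0)y_0+\frac{\varepsilon\eta_0}{h_0}f_0-\frac{g_{\rm K}}\Lambda\big[(n_0+\varepsilon\nu_0)^4-n_0^4\big](u_0-u_{\rm K}).$$

The four terms of $f_1$ represent resting activation, relaxation and saturation of $m$, inactivation, and the potassium current. Only the first is positive. Let $\psi$ solve

$$\ddot\psi+p\dot\psi-(\theta+\Gamma y_0^3)\psi+A'(u_0)\chi=0,\qquad\chi(s)=\int_s^\infty b\psi,\tag{12}$$

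with $\psi=O(e^{-10s})$ as $s\to\infty$. We show below that $\psi$ is unique up to a factor and can be taken positive.

**Theorem 1.** *Fix $A$, $u_{\rm K}$ and a number $B$. Suppose $h_0\ge1/B$, and that the six rates divided by $\bar\alpha$, as functions of $u$, have norm at most $B$ in $C^2[0,1]$ and in $C^{0,1}[u_{\rm K},1]$. If $\omega$ is small enough, the full model has a wave with $c\ge c_*/2$, and every such wave satisfies*

$$\boxed{\;c=c_*\left[1+\frac{\int_{-\infty}^\infty\psi f_1\,ds}{\int_{-\infty}^\infty\psi\,(p\dot u_0+3f_0)\,ds}+O(\omega^2)\right]\;}\tag{13}$$

*The constants depend only on $A,u_{\rm K},B$. If $m_0=0$, every wave has $c\le c_*$, whatever the size of $\omega$.*

Muratov's limit is $g_{\rm Na}\to\infty$, $m_0\to0$, with $C$, $\bar\alpha$ and the other conductances fixed. There Eq. (3) forces $m_0=O(g_{\rm Na}^{-1/2})$, so $\theta$ and $\omega$ are $O(g_{\rm Na}^{-1/4})$. This gives the two error orders stated in the Introduction. The order for Eq. (1) cannot be improved, because for $m_0=0$ all corrections are negative and one of them has size $\varepsilon$.

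*Proof.* The last assertion follows from Lemma 1, with $w$ taken from the reduced orbit for any $k>1$. Indeed, $M\le\int\alpha_m/w$ when $m_0=0$. The rest of the proof has four steps.

*Step 1: the rise.* Translate the front so that $y_0(0)$ equals a large constant, to be fixed in terms of $A$ and $u_{\rm K}$ only. Supplement Eqs. (7) by $\dot\eta=A_h$ and $\dot\nu=A_n$. On bounded sets with $0\le u\le1$, this vector field differs from that of Eqs. (6) by $O(\omega)$ in $C^1$.

For $|k-1|\le k_0$, with $k_0$ small, the reduced system has one eigenvalue near $1$ at the origin, and the others are nonpositive. We can thus apply the contraction proof of the unstable manifold theorem in the norm $\sup_{s\le0}e^{-s/2}|\cdot|$, followed by continuous dependence on a bounded interval. It shows that the orbit rises monotonically to $u_0(0)$, at a time which we take as $s=0$. For $s\le0$ the orbit is within $O(\omega e^{s/2})$ of the reduced orbit, which in turn is within $O(|k-1|e^{s/2})$ of the front.

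Put $U=u-u_0$ and $Z=y-y_0$. With $\pm$ the sign of $k-1$, Eq. (9) gives, for some $a_1>0$,

$$U(0)=0,\quad\pm\dot U(0)\ge a_1|k-1|-O(\omega),\quad\pm Z(0)\le O(\omega),\quad|Z(0)|\le1.\tag{14}$$

*Step 2: a criterion for escape.* Let $0\le s\le2\log(1/\omega)$, and suppose that the orbit has not left $u_{\rm K}\le u\le1$. Then $y,\eta,\nu=O(1+s)$, and subtraction of the equations gives

$$\ddot U=kp\dot U+(\theta+k^{-3}\Gamma y^3)U-k^{-3}\Gamma(1-u_0)(y^2+yy_0+y_0^2)Z+P+O(\omega(1+s)^4),$$

$$|Z-Z(0)|\le L_0\int_0^s|U|+O(\omega(1+s)^2).\tag{15}$$

Here $L_0=\max A'$, and $P=(k-1)p\dot u_0+(1-k^{-3})f_0$ has the sign of $k-1$.

Choose either sign and let $X=\pm U$. Suppose that $\pm Z(0)\le L_1\omega$, $|Z(0)|\le1$ and $\pm(k-1)\ge-L_1\omega$. We claim that there is an $L=L(L_1)$ with the following property. If at some $s_1\in[0,\log(1/\omega)]$

$$\dot X\ge X\ge\int_0^{s_1}|U|,\qquad\dot X\ge L\omega e^{s_1},\tag{16}$$

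then the orbit escapes in the direction $\pm$, and $\dot X>0$ until it leaves $[u_{\rm K},1]$.

Indeed, as long as $\dot X\ge X$, we retain $\int_0^s|U|\le X\le1-u_{\rm K}$. Hence

$$|Z|\le L_0(1-u_{\rm K})+2,\qquad\pm Z\le L_0X+O(\omega(1+s)^2).$$

We fix $y_0(0)$ so large that this bound on $|Z|$ implies $k^{-3}\Gamma[y^3-L_0(y^2+yy_0+y_0^2)]\ge2$. Equation (15) then yields

$$\ddot X\ge2X-L_2\omega e^{s/2},$$

with $L_2$ independent of $L$. Integrating the resulting inequality for $\dot X+X$ gives $\dot X+X\ge(L-2L_2)\omega e^s$.

Take $L>4L_2$. Wherever $\dot X=X$ we then have $X>L_2\omega e^{s/2}$, and so $\ddot X>\dot X$. Thus $\dot X\ge X$ persists, and $\dot X\ge L\omega e^s/4$. This would make $X$ exceed $1-u_{\rm K}$ before $s=2\log(1/\omega)$, which proves the claim.

*Step 3: location of the speeds.* By Eq. (14), the criterion applies at $s_1=0$ whenever $L_3\omega\le|k-1|\le k_0$, for a large constant $L_3$. These orbits escape in the direction of $k-1$. Hence there is a wave with $|k-1|<L_3\omega$.

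The same argument applies to the frozen system. At $k=1+L_3\omega$ its orbit reaches $u=1$ with $\dot u>0$ throughout, since $\dot u=\dot u_0+\dot X$ for $s\ge0$. Taking this orbit as $w$ in Lemma 1 excludes all faster waves. For $1/2\le k\le1-k_0$, the orbit escapes downward by Lemma 2 and continuous dependence on the compact set of $(k,\theta)$. So every wave with $k\ge1/2$ has $k-1=O(\omega)$.

For such a wave the hypotheses of the criterion hold with both signs, for a suitable $L_1$. Let $S=\frac12\log(1/\omega)$. Then $|U|<L\omega e^s$ on $[0,S]$, because Eq. (16) would hold at the first time of equality. By Eqs. (6) and (15), it follows that on this interval

$$U,\ Z,\ \eta-\eta_0,\ \nu-\nu_0=O(\omega e^s),\qquad\dot U=O(\omega e^{2s}).$$

*Step 4: the correction.* We first construct $\psi$ on $[0,\infty)$, in the norm $\sup e^{10s}|\psi|$. Given $\psi$, compute $\chi$, and take the bounded solution of the differential equation in (12) that equals $1$ at $s=0$. We have $|A'\chi|\le O(y_0^2)e^{-10s}\|\psi\|$. The maximum principle, with barrier $e^{-10s}$, shows that this map has Lipschitz constant $O(1/y_0(0))$. It is therefore a contraction for large $y_0(0)$. It also preserves positivity. This gives a unique positive solution with $\psi(0)=1$, and $\dot\psi,\chi=O(e^{-9s})$.

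Continue this solution to $s<0$. Differentiation shows that $\psi\ddot u_0-(\dot\psi+p\psi)\dot u_0-\chi A(u_0)$ is constant, and it vanishes at $+\infty$. Therefore

$$\frac d{ds}\,\frac{e^{ps}\psi}{\dot u_0}=-\frac{e^{ps}A(u_0)\chi}{\dot u_0^2},\qquad\dot\chi=-b\psi,$$

so $\psi$ and $\chi$ stay positive as $s$ decreases. As $s\to-\infty$ these equations read $\dot\psi=(\theta+O(e^s))\psi+O(1)\chi$ and $\dot\chi=O(e^{2s})\psi$. Hence $\psi,\dot\psi,\chi=O(1+|s|)$.

Now expand Eqs. (6) about the front, using Steps 1 and 3. For $s\le S$,

$$\ddot U-p\dot U-(\theta+\Gamma y_0^3)U+bZ=(k-1)(p\dot u_0+3f_0)-f_1-\varepsilon b\int_{-\infty}^sR_my_0+O(\omega^2\mathcal E),$$

$$\dot Z=A'(u_0)U-\varepsilon R_my_0+O(\omega^2\mathcal E),$$

where $\mathcal E=e^{s/2}$ for $s\le0$ and $\mathcal E=e^{3s}$ for $s\ge0$.

Multiply the first equation by $\psi$ and integrate by parts over $(-\infty,S]$. The term $\int\psi bZ$ becomes $\int\chi\dot Z$. The terms in $U$ then cancel by Eq. (12), and the two explicit terms in $R_m$ cancel each other. The boundary terms and the integrals beyond $S$ are $O(\omega^2)$. We are left with

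$$(k-1)\int\psi(p\dot u_0+3f_0)=\int\psi f_1+O(\omega^2).$$

The integral on the left is bounded away from zero uniformly in $\theta$, and Eq. (13) follows. ∎

### The squid axon

Lemma 1 needs no small parameter, so it applies directly to the measured rates $\alpha_m=\phi\alpha$, $\beta_m=\phi\beta$, where

$$\alpha=\frac{0.1(25-V)}{e^{(25-V)/10}-1},\qquad\beta=4e^{-V/18},\qquad\phi=3^{(T-6.3)/10}.$$

We take $V_{\rm Na}=115$, $m_0=0.052932\ldots$ and $h_0=0.596120\ldots$ as in the 1952 model. The units are mV, ms, cm, μF/cm² and mS/cm².

**Theorem 2.** *Let the conductances and the kinetics of $h$ and $n$ be arbitrary, subject to Section 2. Let $\sigma$ be the unique positive root of*

$$C\sigma+\min(\tilde g,2\tilde g)=\frac{2g_{\rm Na}\phi^2}{\sigma^2},\qquad\tilde g=g-0.019\,\frac{g_{\rm Na}\phi}\sigma.$$

*Then every wave satisfies*

$$\boxed{\;c\le c_+=\frac{\sigma^2}\phi\sqrt{\frac D{2g_{\rm Na}}}\;}\tag{17}$$

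*For the 1952 conductances, and $\bar c=2/3$ in Eq. (1), we have $c_+<0.95\,c_M$ for all $T,C,a,\rho$. Moreover, $c_+/c_M\to0$ both as $\phi C\to0$ and as $\phi C\to\infty$.*

*Proof.* The idea is to bound the rate of growth of $q=(h_0m^3)^{1/2}$. We have $q'\le\phi J(V)$, where

$$J(V)=\max_{m\ge m_0}\tfrac32\sqrt{h_0m}\,\big[\alpha(1-m)-\beta m\big].\tag{18}$$

The maximum is attained at $m_*=\max(m_0,m_\infty/3)$.

Put $\xi=V/100$, and let $\bar J,W,Y$ be the piecewise linear functions with the nodal values below. Define

$$E(\xi)=\int_0^\xi\big[2W-Y^2(1.15-\xi)\big]d\xi-W^2.$$

The integrand is cubic on each cell, so Simpson's rule evaluates $E$ exactly.

| $\xi$ | $\bar J$ | $W$ | $Y$ | $10^6E\ge$ |
|---|---|---|---|---|
| 0 | 0 | 0 | 0 | 0 |
| 0.05 | 0.0363 | 0.0494 | 0.0368 | 4 |
| 0.10 | 0.0764 | 0.0982 | 0.0750 | 8 |
| 0.15 | 0.1300 | 0.1462 | 0.1173 | 17 |
| 0.20 | 0.2088 | 0.1933 | 0.1672 | 8 |
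| 0.25 | 0.3155 | 0.2391 | 0.2279 | 9 |
| 0.30 | 0.4486 | 0.2832 | 0.3011 | 19 |
| 0.35 | 0.6044 | 0.3251 | 0.3877 | 40 |
| 0.40 | 0.7779 | 0.3643 | 0.4880 | 42 |
| 0.45 | 0.9649 | 0.4002 | 0.6020 | 41 |
| 0.50 | 1.165 | 0.432 | 0.730 | 207 |
| 0.60 | 1.581 | 0.481 | 1.031 | 242 |
| 0.70 | 2.013 | 0.506 | 1.396 | 821 |
| 0.80 | 2.454 | 0.503 | 1.839 | 636 |
| 0.90 | 2.899 | 0.466 | 2.394 | 189 |
| 1.00 | 3.344 | 0.390 | 3.134 | 547 |
| 1.15 | 4.014 | 0.200 | 5.283 | 547 |

The function $W$ is concave and $Y$ is convex. We verify four properties on the whole of $[0,1.15]$.

(a) *$J\le\bar J$.* This holds at the nodes by Eq. (18), with a margin of at least $0.0022$ for $\xi\ge0.5$. At each $V$, the function $J$ is touched from below by the expression in Eq. (18) with $m$ fixed at $m_*$. The second derivative of that expression is

$$\tfrac32\sqrt{h_0m_*}\,\big[\alpha''(1-m_*)-\beta m_*/324\big].$$

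With $x=(V-25)/20$ we have $\alpha''=(x\coth x-1)/(200\sinh^2x)$, which decreases in $|x|$. So $324\alpha''>0.29$ on $[0,50]$.

If $m_*=m_0$, then $\beta m_*/(1-m_*)\le\alpha(0)<0.23$. Otherwise this ratio equals $(2/\beta+3/\alpha)^{-1}$. It is below $0.27$, by monotonicity of $\alpha$ and $\beta$ on each of $[0,20]$, $[20,30]$ and $[30,50]$. Hence $J$ is convex on $[0,50]$.

On a later cell $[V_i,V_i+\Delta V]$, since $m_*\le1/3$, the function $J$ exceeds its chord by at most $0.223\,\beta(V_i)(\Delta V)^2/(8\cdot324)<0.0022$.

(b) *$\int_0^\xi\bar J/W\le Y$.* On each cell $\bar J/W$ is fractional linear, so it is convex or concave. Its integral is at most the larger of the midpoint and trapezoid values. Each tabulated increment of $Y$ exceeds both.

(c) *$E\ge0$.* On each cell, $E'/W=2(1-W')-Y^2(1.15-\xi)/W$. The logarithmic derivative of the last fraction is

$$\ell=\frac{2Y'}Y-\frac{W'}W-\frac1{1.15-\xi}.$$

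For $\xi\le0.5$ we have $\ell>0$, since $Y'/Y\ge1/\xi\ge W'/W$. On each cell in $[0.5,1]$, $\ell$ decreases, because $|W'/W|\le1/(1.15-\xi)$. It is positive at the five right endpoints, the smallest value being $0.004\ldots$ at $\xi=1$. Thus $E'/W$ decreases on every cell up to $\xi=1$, and $E$ takes its minimum at a node.

On the last cell, direct integration gives

$$E(1+x)-E(1)\ge x\,(0.29-4.7x+19.6x^2)\ge0.$$

(d) *$Y(1.15-\xi)\le\xi$ and $\int_0^\xi W\le\xi^2/2\le2\int_0^\xi W$.* On the first cell $Y=0.736\,\xi$. On the others, $Y(1.15-\xi)$ exceeds its chord by at most $\Delta Y\Delta\xi/4$, which is less than the margin at both nodes. Next, $W\le\xi$. Finally, $2W-\xi$ changes sign once, so the last inequality need only be checked at $\xi=1.15$. There it reads $0.66125\le0.7934$.

Now apply Lemma 1 with $w=100\sigma W$, and put $\tau=\phi/\sigma$. By (a) and (b), $(h_0M^3)^{1/2}\le q_0+\tau Y$, where $2q_0=2(h_0m_0^3)^{1/2}<0.019$. The current vanishes at rest, so (d) gives

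$$I_0=g_{\rm Na}h_0(M^3-m_0^3)(115-V)-gV\le100\big[g_{\rm Na}\tau^2Y^2(1.15-\xi)-\tilde g\xi\big].$$

By (d) and the definition of $\sigma$, we also have $\int(C\sigma W+\tilde g\xi)\ge2g_{\rm Na}\tau^2\int W$. With $c_1=c_+$, the right side of Eq. (5) therefore exceeds the left by at least $10^4g_{\rm Na}\tau^2E\ge0$. This proves Eq. (17).

To compare with Eq. (1), take $g_{\rm Na}=120$, put $\zeta=1/\tau$, and let $Q=-\min(\tilde g,2\tilde g)\zeta^2/240$. Then $\phi C=240\tau^3(1+Q)$, and substitution gives

$$(c_+/c_M)^8=0.1271\ldots\times\zeta(1+Q)^5.$$

Since $g>0.677$, we have $5Q\le0.04+0.0475\zeta-0.0141\zeta^2$. The maximum of $\zeta\exp(0.0475\zeta-0.0141\zeta^2)$ is attained near $\zeta=6.86$ and is below $4.9$. Hence $(c_+/c_M)^8<0.65<0.95^8$. Finally, $1+Q\to0$ as $\phi C\to0$, and $\zeta\to0$ as $\phi C\to\infty$. ∎

For the standard axon, Eq. (17) gives 14.0 m/s at 6.3°C, against 14.9 m/s from Eq. (1). At 18.5°C it gives 22.5 m/s. Muratov (2000) quotes 24.7 m/s from Eq. (1) and 18.8 m/s from simulation at that temperature.

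The positivity of $\phi C$ also forces $\tau>0.0485$. Thus $c<160\,\phi$ m/s for the standard $a$ and $\rho$, *whatever the capacitance*. The divergence $c\propto C^{-5/8}$ predicted by Eq. (1) as $C\to0$ does not occur in the HH model.

### The whole pulse

Whether a wave returns to rest depends on what happens behind its front. For that region Muratov proposed to solve the three gating equations with $V$ replaced by the instantaneous reversal potential. We justify this construction for channels that are closed at rest.

Let $\alpha_m=\alpha_n=0$ for $V\le0$, and let $V_l=0$. Fix the rates, $C$, $g_l>0$ and $\kappa=g_{\rm K}/g_{\rm Na}$, and let $g_{\rm Na}\to\infty$. Again $\omega=O(g_{\rm Na}^{-1/4})$. The *outer solution* solves the gating equations from $(0,h_0,0)$, with $V$ replaced by

$$\mathcal V=\frac{m^3hV_{\rm Na}+\kappa n^4V_{\rm K}}{m^3h+\kappa n^4},\qquad\mathcal V|_{t=0}=V_{\rm Na}.$$

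**Theorem 3.** *Suppose that the outer solution has $\mathcal V(t_1)<0$ at some $t_1$, and that*

$$3\beta_m-4\beta_n>\alpha_h/\min(h(t_1),h_0)\quad\text{on }[V_{\rm K},0].\tag{19}$$

*Then for large $g_{\rm Na}$ there is a solitary pulse whose speed obeys Eq. (13). It converges to the front on bounded intervals of $s$, and to the outer solution on compact subsets of $0<t\le t_1$.*

*Proof.* Choose $t_2>t_1$ so that the outer solution has $\mathcal V<0$ on $[t_1,t_2]$. The orbits with $k=1\pm L_3\omega$ leave $[V_{\rm K},V_{\rm Na}]$ in opposite directions before $t_2$. Between them there is a closed interval of speeds on which $V(t_2)\in[V_{\rm K},0]$, with the values $V_{\rm K}$ and $0$ at its two ends. These orbits stay in $[V_{\rm K},V_{\rm Na}]$ up to $t_2$.

With $\bar r=\max r_m$, we have on $[0,t_2]$

$$m\ge e^{-\bar rt_2}\Big(m(0)+\int_0^t\alpha_m\Big),\qquad n\le n(0)+\int_0^t\alpha_n.$$

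Since $\alpha_n=O(\alpha_m)$ and $n(0)=O(m(0))$, the orbits lie in a fixed cone $n\le\text{const}\cdot m$, with $h$ bounded below. In such a cone $\mathcal V$ is Lipschitz, which also makes the outer problem well posed.

The lower bound on $m$ and convergence to the front show that $y\to\infty$, uniformly on compact subsets of $0<t\le t_2$. The voltage equation has the form

$$\ddot u-kp\dot u=\theta u+G\,(u-\mathcal V/V_{\rm Na}),\qquad G\ge\text{const}\cdot y^3.$$

On unit intervals of $s$, $\mathcal V$ varies by $O(\varepsilon)$. The maximum principle thus gives $V-\mathcal V\to0$ on compact subsets of $(0,t_2)$. By Gronwall's inequality, the gates converge to the outer solution on $[0,t_2]$.

Consequently $V(t_1)<0$, and $\mathcal V<0$ on $[t_1,t_2]$. Wherever $V\ge0$ and $\mathcal V<0$ we have $I<0$, so $V$ has no local maximum there. Hence $V\le0$ on $[t_1,t_2]$.

As long as $V$ remains in $[V_{\rm K},0]$, we have $h\ge\min(h(t_1),h_0)$. By Eq. (19) the ratio $m^3h/n^4$ decreases, and $\mathcal V$ stays negative. So $I<0$ at $V=0$, while $I>0$ at $V=V_{\rm K}$. An orbit that reaches either boundary therefore leaves at once.

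The two sets of speeds with these exits are relatively open, disjoint and nonempty. Some orbit must then remain in $[V_{\rm K},0]$ forever. On it $m,n\to0$, so $(D/c^2)V''-CV'-g_lV\to0$. Since $V$ is bounded, $V\to0$, and then $h\to h_0$. ∎

The hypotheses hold, for example, if $\kappa|V_{\rm K}|>h_0V_{\rm Na}$, $\alpha_n'>0$ on $[0,V_{\rm Na}]$, and $\beta_n,\alpha_h,\beta_h$ are small. To see this, set these three rates to zero and suppose that $\mathcal V\ge0$ forever. Then $n$ stays away from $1$, so $\int\alpha_n$ and $\int\alpha_m$ converge. This gives $m\to0$ and $\mathcal V\to V_{\rm K}$, a contradiction. The undershoot persists for small rates, and Eq. (19) then holds.

## 4. Conclusions

We have shown that the fast-potential approximation is the first term of a controlled expansion for the full HH equations, and we have found the next term. The saturation of $m$ and the dynamics of $h$ and $n$ all enter through one positive weight $\psi$, which depends only on the reduced front.

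Leakage matters earlier than was thought. Muratov's criterion for neglecting it is essentially $g^4/(\bar\alpha^3C^3g_{\rm Na}h_0)\lesssim1$. By Eq. (11), the resulting error is already of the order of the fourth root of this quantity. Under the hypotheses of Theorem 1, Eq. (1) is asymptotically correct if and only if $\theta\to0$, whereas Eq. (13) is uniform in $\theta$.

These results have limits. We have not evaluated $\Gamma(\theta)$ or the constants in Theorem 1 numerically, and for the squid axon $\varepsilon$ is of order one. For that axon our result is Theorem 2. It improves on Eq. (1) at every temperature and capacitance, but it is one-sided and does not describe the failure of propagation at high temperature. We have not verified the hypothesis of Theorem 3 for rates derived from the squid data, and we have not addressed stability.
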